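\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\LP}{\triangle}

\begin{document}

\title[Quasi-geostrophic equation with white noise]
{Quasi-geostrophic equation with space-time white noise via Picard iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

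\begin{abstract}
We give a short proof of the theorem of Inahama and Sawano on the local
solvability of the dissipative quasi-geostrophic equation on the
two-dimensional torus forced by space-time white noise.
An identity for the harmonic extension shows that the nonlinear term is a
locally Lipschitz map from $\cC^{-a}$ to $\cC^{-1-2a}$ for $0<a<1/2$.
The equation can therefore be solved path by path by ordinary Picard iteration,
without paraproducts and without any enhancement of the noise.
The proof works whenever the order of the fractional Laplacian lies in
$(4/3,2]$, and it gives almost sure convergence of the smooth approximations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and main result}
The dissipative quasi-geostrophic equation (QGE) models the transport of
temperature along the boundary of a rapidly rotating stratified fluid.
We consider it on $\T^2=\R^2/\Z^2$, forced by a space-time white noise $\xi$:
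\begin{equation}\label{eq:qge}
\partial_t u=-\Lambda^\theta u+R^\perp u\cdot\nabla u+\xi,
\qquad u|_{t=0}=u_0 .
\end{equation}
Here $\Lambda=(-\Delta)^{1/2}$, the operator $\Lambda^{-1}$ is zero on constants,
$R=(R_1,R_2)=\nabla\Lambda^{-1}$ is the vector of Riesz transforms, and
$R^\perp=(R_2,-R_1)$.
Write $\cC^\alpha=B^\alpha_{\infty\infty}(\T^2)$.
For $\theta\le2$, the solution of the linear equation lies in $\cC^\alpha$ only
when $\alpha<\theta/2-1\le0$, so the general product rule for distributions does
not define $R^\perp u\cdot\nabla u$.

One therefore regularizes the noise.
Take an even function $\chi\in C_c^\infty(\R^2,\R)$ with $\chi(0)=1$.
For $0<\ve<1$, let $\xi^\ve=\chi(\ve D)\xi$ be obtained by multiplying the $k$th
spatial Fourier coefficient of $\xi$ by $\chi(\ve k)$, and consider
\begin{equation}\label{eq:qge-eps}
\partial_t u^\ve=-\Lambda^\theta u^\ve+R^\perp u^\ve\cdot\nabla u^\ve+\xi^\ve,
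\qquad u^\ve|_{t=0}=u_0 .
\end{equation}
Put $P_t=e^{-t\Lambda^\theta}$ and $X^\ve_t=\int_0^tP_{t-s}\xi^\ve_s\,ds$.
As in \cite{IS}, $C_T\cC^\alpha$ denotes the Banach space of bounded continuous
maps $(0,T]\to\cC^\alpha$, with the supremum norm.
Given $u_0\in\cC^{-a}$, a \emph{classical mild solution} of \eqref{eq:qge-eps}
on $[0,T]$ is an element $u^\ve\in C_T\cC^{-a}$, extended by $u^\ve_0=u_0$,
such that $u^\ve_t\in L^2(\T^2)$ and
\begin{equation}\label{eq:mild}
u^\ve_t=P_tu_0+X^\ve_t+\int_0^tP_{t-s}\nabla\cdot(u^\ve_sR^\perp u^\ve_s)\,ds
\qquad(0<t\le T).
\end{equation}
Since $\nabla\cdot R^\perp=0$, we have
$\nabla\cdot(fR^\perp f)=R^\perp f\cdot\nabla f$ for smooth $f$.

The following theorem results from Propositions \ref{pr:lwp}, \ref{pr:smooth}
and \ref{pr:ou}, which are put together in Subsection \ref{ss:end}.

\begin{theorem}\label{th:main}
Let $4/3<\theta\le2$, let
\begin{equation}\label{eq:a}
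1-\frac\theta2<a<\min\Bigl\{\frac12,\ \theta-1\Bigr\},
\end{equation}
and let $u_0\in\cC^{-a}$.
There are random times $T_*^\ve,T_*\in(0,1]$ and $\cC^{-a}$-valued processes
$u^\ve$ on $[0,T_*^\ve]$ and $u$ on $[0,T_*]$ such that, almost surely,
\begin{itemize}
\item for every $0<\ve<1$, $u^\ve$ is the unique classical mild solution of
\eqref{eq:qge-eps} on $[0,T^\ve_*]$, and $u^\ve_t$ is smooth for $t>0$;
\item $T_*^\ve\to T_*$ as $\ve\searrow0$;
\item $\displaystyle\sup_{0\le t\le T_*\wedge T_*^\ve}
\|u^\ve_t-u_t\|_{\cC^{-a}}\to0$ as $\ve\searrow0$.
\end{itemize}
Neither $T_*$ nor $u$ depends on $\chi$.
\end{theorem}

\begin{remark}\label{re:IS}
Theorem \ref{th:main} contains the main theorem of Inahama and Sawano
\cite[Theorem 1.1]{IS}.
They take $7/4<\theta\le2$.
Their space $\cC^{\frac32\theta-2-\theta q+(\theta-1)\kappa'}$, with $\kappa'>0$
small, is $\cC^{-a}$ for $a=a_0-(\theta-1)\kappa'$, where their choice of $q$
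gives
\[
a_0=\begin{cases}
\frac12(\theta-1)&\text{if }\frac{11}6<\theta\le2,\\[2pt]
\frac72\theta-6-2\cdot10^{-100}(4\theta-7)&\text{if }\frac74<\theta\le\frac{11}6.
\end{cases}
\]
In both cases $a_0\le\frac12(\theta-1)\le\min\{\frac12,\theta-1\}$.
The difference $a_0-(1-\frac\theta2)$ equals $\theta-\frac32>0$ in the first
case and $(1-2\cdot10^{-100})(4\theta-7)>0$ in the second.
So \eqref{eq:a} holds for all small $\kappa'>0$.
Moreover, almost surely $T_*^\ve\ge T_*/2$ for all small $\ve$.
Hence $T^\ve_*\to T_*$ and
$\sup_{0\le t\le T_*/2}\|u^\ve_t-u_t\|_{\cC^{-a}}\to0$ in probability, with the
convention of \cite{IS} that this supremum is infinite when $T_*^\ve<T_*/2$.
\end{remark}

\begin{remark}
The interval \eqref{eq:a} is nonempty exactly when $\theta>4/3$, which is the
condition for \eqref{eq:qge} to be subcritical in the sense of \cite{Hai}.
\end{remark}

The proof in \cite{IS} uses the paracontrolled calculus of \cite{GIP}.
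It enhances the noise to a driver with seven components, lying in Wiener chaoses
of order up to three, and then solves a system of two equations in weighted
spaces.
Forstner and Saal \cite{FS} later treated $\theta>4/3$ by lifting the Riesz
transforms to regularity structures.
They prove convergence of renormalized solutions, and check that no
renormalization constants appear when $\theta>8/5$.
They admit initial data of any regularity above $1-\theta$, which for
$\theta>3/2$ is more than \eqref{eq:a} allows.
They also point out that the method of Da Prato and Debussche \cite{DD} applies
when $\theta=2$.

In the present paper the only random object is the solution of the linear
equation, and there is a single fixed point argument, in $C_T\cC^{-a}$.
This is possible because of a cancellation in the nonlinear term, which is itself
well known.
It underlies the weak solutions of Resnick \cite{Res} and Marchand \cite{Mar};
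in \cite{Mar} the nonlinear term is defined on $\dot H^{-1/2}$ by means of a
commutator.
Hofmanov\'a, Luo, Zhu and Zhu \cite{HLZZ} use that definition for
\eqref{eq:qge} with $\theta<3/2$, and construct non-unique weak solutions by
convex integration.
Iwabuchi and Ueda \cite{IU} use the structure of the nonlinear term to prove
uniqueness of deterministic mild solutions.
Closest to our key step is the work of Isett and Ma \cite{IM}, who write the
nonlinear term as a double divergence with the help of frequency-localized
bilinear operators.
We obtain an explicit formula of this kind from the Leibniz rule, by passing to
the harmonic extension.
That device is borrowed from the theory of commutator estimates; see Lenzmann and
Schikorra \cite{LS}, and Caselli \cite{Cas} for a different application to QGE.
Our contribution is the resulting short proof of an estimate in $\cC^{-a}$
(Proposition \ref{pr:N}), and the observation that this estimate is enough to
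solve \eqref{eq:qge} for all $4/3<\theta\le2$.
No result of the papers cited so far is used below.

We write $A\lesssim B$ if $A\le CB$ with a constant $C$ that depends only on the
exponents involved and on the fixed cut-off functions.

Section \ref{s:pre} collects standard linear estimates, and
Section \ref{s:view} explains the count of regularities behind the proof.
The nonlinear term is defined in Section \ref{s:def} and estimated in
Section \ref{s:est}.
Section \ref{s:lwp} solves the equation for a deterministic input, and
Section \ref{s:cl} shows that a smooth input gives a classical solution.
Probability enters only in Section \ref{s:prob}.

\section{Preliminaries}\label{s:pre}

\subsection{Besov spaces}
Let $\cD'$ be the space of distributions on $\T^2$, and let
$\e_k(x)=e^{2\pi\sqrt{-1}\,k\cdot x}$ for $k\in\Z^2$.
Fix a smooth radial dyadic partition of unity $\{\rho_j\}_{j\ge-1}$ on $\R^2$,
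with $\rho_{-1}$ supported in a ball, $\rho_0$ supported in an annulus, and
$\rho_j=\rho_0(2^{-j}\cdot)$ for $j\ge0$.
With $\LP_j=\rho_j(D)$, the space $\cC^\alpha$ consists of all $f\in\cD'$ for
which
\[
\|f\|_{\cC^\alpha}=\sup_{j\ge-1}2^{j\alpha}\|\LP_jf\|_{L^\infty}<\infty .
\]
We use the following textbook facts; see \cite[Chapter 2]{BCD}, and
\cite[Chapter 3]{ST} for the periodic setting.
For $j\ge-1$ and $1\le p<\infty$,
\begin{align}
\|\LP_jf\|_{L^\infty}&\lesssim\|f\|_{L^\infty},
&\|\nabla\LP_jf\|_{L^\infty}&\lesssim2^j\|\LP_jf\|_{L^\infty},\label{eq:b1}\\
\|R\LP_jf\|_{L^\infty}&\lesssim\|\LP_jf\|_{L^\infty},
&\|\LP_jf\|_{L^\infty}&\lesssim2^{2j/p}\|\LP_jf\|_{L^p}.\label{eq:b2}
\end{align}
For $\alpha>0$, we have $\cC^\alpha\subset L^\infty$ and
$\|fg\|_{\cC^\alpha}\lesssim\|f\|_{\cC^\alpha}\|g\|_{\cC^\alpha}$.

\subsection{Fractional heat and Poisson semigroups}
For $\sigma>0$ and $f\in\cD'$, the Fourier series of $e^{-t\Lambda^\sigma}f$
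defines a smooth function of $(t,x)\in(0,\infty)\times\T^2$.
We recall the usual bound on its blocks.

\begin{lemma}\label{le:semi}
Let $\sigma>0$. There is $c>0$ such that
\[
\|\LP_je^{-t\Lambda^\sigma}f\|_{L^\infty}
\lesssim e^{-ct2^{j\sigma}}\|\LP_jf\|_{L^\infty}
\qquad(f\in\cD',\ j\ge-1,\ 0\le t\le1).
\]
\end{lemma}

\begin{proof}
The block $j=-1$ contains finitely many frequencies, so we may assume $j\ge0$.
Take a smooth $\phi$ supported in an annulus and equal to $1$ on the support of
$\rho_0$.
Put $r=t2^{j\sigma}$ and $m(\zeta)=\phi(\zeta)e^{-r|2\pi\zeta|^\sigma}$.
Then $\LP_je^{-t\Lambda^\sigma}f=m(2^{-j}D)\LP_jf$.
The operator $m(2^{-j}D)$ is convolution over $\R^2$ with a kernel of
$L^1$-norm
$\|\check m\|_{L^1(\R^2)}\lesssim\sup_x(1+|x|^2)^2|\check m(x)|
\lesssim\|m\|_{C^4}\lesssim e^{-cr}$.
\end{proof}

Taking $\sigma=\theta$, we see that $P_\cdot f\in C_1\cC^\alpha$ for
$f\in\cC^\alpha$.
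Taking $\sigma=1$ and using \eqref{eq:b2}, we get for $b>0$ and $0<y\le1$
\begin{equation}\label{eq:poisson}
\|e^{-y\Lambda}f\|_{L^\infty}+\|Re^{-y\Lambda}f\|_{L^\infty}
\lesssim\sum_{j\ge-1}2^{jb}e^{-cy2^j}\|f\|_{\cC^{-b}}
\lesssim y^{-b}\|f\|_{\cC^{-b}} .
\end{equation}

\subsection{The Schauder estimate}
Write $I[w]_t=\int_0^tP_{t-s}w_s\,ds$, the integral being taken in each Fourier
coefficient.

\begin{lemma}\label{le:schauder}
Let $\alpha\in\R$, $0<\eta\le1$ and $0<T\le1$.
Then $I$ maps $C_T\cC^\alpha$ to $C_T\cC^{\alpha+\theta(1-\eta)}$ with operator
norm $\lesssim T^\eta$.
\end{lemma}

\begin{proof}
Lemma \ref{le:semi} gives
$\|\LP_jI[w]_t\|_{L^\infty}\lesssim
2^{-j\alpha}\min\{T,2^{-j\theta}\}\|w\|_{C_T\cC^\alpha}$.
The minimum is at most $T^\eta2^{-j\theta(1-\eta)}$, which yields the norm bound.
It is also at most $2^{-j\theta}$, so $\sum_j\LP_jI[w]_t$ converges in
$\cC^{\alpha+\theta(1-\eta)}$ uniformly in $t$.
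Each term is continuous in $t$, and hence so is the sum.
\end{proof}

\section{An overview of the proof}\label{s:view}

This section is only for orientation.
For $f\in\cC^{-a}$, power counting predicts that $R^\perp f\cdot\nabla f$ has
regularity $-1-2a$.
The usual obstacle is that two very high frequencies $k$ and $l$ may combine to
give a low frequency $k+l$.
Here, however, both factors come from the same $f$, so only the symmetric part of
the bilinear symbol matters.
Up to a constant, this is
\[
(k^\perp\cdot l)\Bigl(\frac1{|k|}-\frac1{|l|}\Bigr)
=\frac{\bigl(k^\perp\cdot(k+l)\bigr)\bigl((l-k)\cdot(k+l)\bigr)}{|k|\,|l|}
\int_0^\infty e^{-y|k|}e^{-y|l|}\,dy .
\]
The right-hand side describes two derivatives applied to an integral of products
of Riesz transforms of the harmonic extension of $f$.
By \eqref{eq:poisson} these products are $O(y^{-2a})$, which is integrable at
$y=0$ if $a<1/2$.

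The other two inequalities in \eqref{eq:a} are equally simple.
The operator $I$ gains $\theta$ derivatives, and $-1-2a+\theta>-a$ means
$a<\theta-1$.
The solution of the linear equation lies in $\cC^{-a}$ when $a>1-\theta/2$.

\section{Definition of the nonlinear term and of solutions}\label{s:def}

\subsection{The nonlinear term}
Everything rests on the following identity.

\begin{lemma}\label{le:id}
Let $f\in\cD'$ and $F_y=e^{-y\Lambda}f$. For $y>0$,
\begin{equation}\label{eq:id}
\partial_y\bigl(R^\perp F_y\cdot\nabla F_y\bigr)
=\sum_{m,n=1}^2\partial_m\partial_n\bigl(R^\perp_mF_y\;R_nF_y\bigr).
\end{equation}
\end{lemma}

\begin{proof}
All functions involved are smooth.
Put $\psi=\Lambda^{-1}F_y$ and $\nabla^\perp=(\partial_2,-\partial_1)$. Then
\[
RF_y=\nabla\psi,\qquad R^\perp F_y=\nabla^\perp\psi,\qquad
\partial_yF_y=\Delta\psi,\qquad\partial_yR^\perp F_y=-\nabla^\perp F_y .
\]
Since $\nabla^\perp g\cdot\nabla g=0$ for every $g$, the left-hand side of
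\eqref{eq:id} is $\nabla^\perp\psi\cdot\nabla\Delta\psi$.
Since also $\nabla\cdot\nabla^\perp\psi=0$, the right-hand side is
\[
\sum_n\partial_n\bigl(\nabla^\perp\psi\cdot\nabla\partial_n\psi\bigr)
=\sum_n\nabla^\perp\partial_n\psi\cdot\nabla\partial_n\psi
+\nabla^\perp\psi\cdot\nabla\Delta\psi
=\nabla^\perp\psi\cdot\nabla\Delta\psi .\qedhere
\]
\end{proof}

\begin{corollary}\label{co:N}
Let $0<b<1/2$ and $f\in\cC^{-b}$. The limit
\[
N(f):=\lim_{y\searrow0}R^\perp F_y\cdot\nabla F_y
\]
exists in $\cD'$, and for every $0<h\le1$,
\begin{equation}\label{eq:N}
N(f)=\nabla\cdot(F_hR^\perp F_h)
-\sum_{m,n=1}^2\partial_m\partial_n\int_0^hR^\perp_mF_y\;R_nF_y\,dy .
\end{equation}
If in addition $f\in L^2$, then $N(f)=\nabla\cdot(fR^\perp f)$.
\end{corollary}

\begin{proof}
Integrate \eqref{eq:id} over $[y_0,h]$ and let $y_0\searrow0$.
The integral in \eqref{eq:N} converges in $L^\infty$, by \eqref{eq:poisson} and
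$2b<1$.
If $f\in L^2$, then $F_y\to f$ and $R^\perp F_y\to R^\perp f$ in $L^2$.
Hence $F_yR^\perp F_y\to fR^\perp f$ in $L^1$, which gives the last assertion.
\end{proof}

\subsection{Solutions}
From now on $\theta$ and $a$ are as in Theorem \ref{th:main}.
In particular $0<a<1/2$. We abbreviate
\[
\|u\|_T=\|u\|_{C_T\cC^{-a}},\qquad \delta=\frac{\theta-1-a}{\theta}\in(0,1).
\]

\begin{definition}\label{de:sol}
Let $z\in C_1\cC^{-a}$ and $0<T\le1$.
A \emph{solution with input $z$} on $(0,T]$ is a fixed point $u\in C_T\cC^{-a}$
of the integration map
\[
\cM_z(u)=z+I[N(u)] .
\]
\end{definition}

Corollary \ref{co:M} below shows that $\cM_z$ is well defined.

\section{Estimates of the nonlinear term and the integration map}\label{s:est}

\begin{proposition}\label{pr:N}
Let $0<b<1/2$. For $f,g\in\cC^{-b}$,
\[
\|N(f)-N(g)\|_{\cC^{-1-2b}}
\lesssim\bigl(\|f\|_{\cC^{-b}}+\|g\|_{\cC^{-b}}\bigr)\|f-g\|_{\cC^{-b}} .
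\]
\end{proposition}

\begin{proof}
Denote the right-hand side by $A$, and put $G_y=e^{-y\Lambda}g$.
By bilinearity and \eqref{eq:poisson}, for $0<y\le1$,
\[
\|F_yR^\perp F_y-G_yR^\perp G_y\|_{L^\infty}
+\|R_m^\perp F_y\,R_nF_y-R_m^\perp G_y\,R_nG_y\|_{L^\infty}\lesssim Ay^{-2b}.
\]
Hence \eqref{eq:N} and \eqref{eq:b1} give
\[
\|\LP_j(N(f)-N(g))\|_{L^\infty}\lesssim A\bigl(2^jh^{-2b}+2^{2j}h^{1-2b}\bigr)
\qquad(j\ge-1,\ 0<h\le1).
\]
For $h=2^{-j-1}$ the right-hand side is $\lesssim A2^{j(1+2b)}$.
\end{proof}

\begin{corollary}\label{co:M}
For $z\in C_1\cC^{-a}$ and $0<T\le1$, the map $\cM_z$ sends $C_T\cC^{-a}$ to
itself, and there is $K=K(\theta,a)>0$ such that
\begin{equation}\label{eq:M}
\|I[N(u)-N(v)]\|_T\le KT^\delta\bigl(\|u\|_T+\|v\|_T\bigr)\|u-v\|_T
\qquad(u,v\in C_T\cC^{-a}).
\end{equation}
\end{corollary}

\begin{proof}
Since $N(0)=0$, Proposition \ref{pr:N} with $b=a$ shows that
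$N(u),N(v)\in C_T\cC^{-1-2a}$, and it bounds their difference.
Apply Lemma \ref{le:schauder} with $\eta=\delta$, noting that
$-1-2a+\theta(1-\delta)=-a$.
\end{proof}

\section{Local well-posedness of QGE}\label{s:lwp}

We now run the standard contraction argument for a quadratic equation.
Define a continuous function $\tau\colon C_1\cC^{-a}\to(0,1]$ by
\[
\tau(z)=(1+8K\|z\|_1)^{-1/\delta},
\qquad\text{so that}\qquad K\tau(z)^\delta\|z\|_1\le\tfrac18 .
\]

\begin{proposition}\label{pr:lwp}
For every $z\in C_1\cC^{-a}$ there is exactly one solution $u(z)$ with input $z$
on $(0,\tau(z)]$. For any two inputs $z$ and $z'$,
\begin{equation}\label{eq:lip}
\|u(z)-u(z')\|_{\tau(z)\wedge\tau(z')}\le2\|z-z'\|_1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $T=\tau(z)$.
By \eqref{eq:M}, the map $\cM_z$ has Lipschitz constant at most $1/2$ on the ball
$\{\|u\|_T\le2\|z\|_1\}$.
It maps this ball to itself, because $\cM_z(0)=z$.
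So it has a fixed point $u=u(z)$ there.

Let $v\in C_T\cC^{-a}$ be any solution with input $z$, and let $s\in[0,T]$ be
maximal such that $u=v$ on $(0,s]$.
Suppose that $s<T$, and put $\tilde u=u_{s+\cdot}$ and $\tilde v=v_{s+\cdot}$.
Then $\tilde u-\tilde v=I[N(\tilde u)-N(\tilde v)]$, so
\[
\|\tilde u-\tilde v\|_r\le
Kr^\delta\bigl(\|u\|_T+\|v\|_T\bigr)\|\tilde u-\tilde v\|_r
\qquad(0<r\le T-s).
\]
For small $r$ this forces $\tilde u=\tilde v$ on $(0,r]$, which contradicts the
choice of $s$. Thus $u=v$.

Finally, for $S=\tau(z)\wedge\tau(z')$ we have
$KS^\delta(2\|z\|_1+2\|z'\|_1)\le1/2$.
Hence \eqref{eq:M} gives
$\|u(z)-u(z')\|_S\le\|z-z'\|_1+\frac12\|u(z)-u(z')\|_S$, which is
\eqref{eq:lip}.
\end{proof}

\section{Relation to classical mild solutions}\label{s:cl}

\begin{proposition}\label{pr:smooth}
Suppose that $z\in C_1\cC^{-a}$ is continuous from $(0,1]$ to $\cC^\beta$ for
every $\beta$.
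Then $u=u(z)$ is continuous from $(0,\tau(z)]$ to $\cC^\beta$ for every $\beta$.
In particular, for $t>0$ the function $u_t$ is smooth, and $N(u_t)$ is the
pointwise product $R^\perp u_t\cdot\nabla u_t$.
\end{proposition}

\begin{proof}
Assume that $u$ is continuous on $(0,\tau(z)]$ with values in $\cC^\beta$ for
some $\beta\ge-a$; this holds for $\beta=-a$.
Then $N(u)$ is continuous with values in $\cC^{\beta-1-a}$.
For $\beta\le0$ this is Proposition \ref{pr:N} with $b=(a-\beta)/2$, which
satisfies $0<b\le a$ and $-b\le\beta$.
For $\beta>0$ it follows from $N(u)=\nabla\cdot(uR^\perp u)$, since $\cC^\beta$
is an algebra on which $R$ is bounded.
For $0<s<t\le\tau(z)$ we have
\[
u_t=z_t+P_{t-s}I[N(u)]_s+I[N(u_{s+\cdot})]_{t-s}.
\]
Fix $s$. The first two terms are continuous in $t>s$ with values in every
$\cC^\alpha$.
The third is continuous with values in $\cC^{\beta+\theta\delta/2}$, by
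Lemma \ref{le:schauder} with $\eta=\delta/2$.
As $s>0$ is arbitrary, our assumption holds with $\beta+\theta\delta/2$ in place
of $\beta$. Induction and Corollary \ref{co:N} complete the proof.
\end{proof}

\section{Probabilistic part: The Ornstein--Uhlenbeck process}\label{s:prob}

\subsection{Regularity and approximation}
The processes $B_t(k)=\langle\xi,\mathbf 1_{[0,t]}\otimes\e_{-k}\rangle$,
$k\in\Z^2$, are jointly Gaussian Brownian motions with
$B(-k)=\overline{B(k)}$ and
$\E[B_t(k)\overline{B_s(l)}]=(t\wedge s)\mathbf 1_{k=l}$.
Put $\lambda_k=(2\pi|k|)^\theta$ and
\[
\hat X_t(k)=\int_0^te^{-\lambda_k(t-s)}\,dB_s(k),
\]
taking continuous versions.
Then $X^\ve_t=\sum_k\chi(\ve k)\hat X_t(k)\e_k$, a finite sum.
The next proposition is standard, and it is all the probability we need.

\begin{proposition}\label{pr:ou}
Let $1-\theta/2<b<a$. Almost surely, $X_t=\sum_k\hat X_t(k)\e_k$ defines a
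continuous map $X\colon[0,1]\to\cC^{-b}$, and
\begin{equation}\label{eq:approx}
\|X^\ve-X\|_1\lesssim\ve^{a-b}\sup_{0\le t\le1}\|X_t\|_{\cC^{-b}}
\qquad(0<\ve<1).
\end{equation}
\end{proposition}

\begin{proof}
Choose $\gamma\in(0,1/2)$ small and then $p>1/\gamma$ large, so that
\[
\nu:=b-\Bigl(1-\frac\theta2\Bigr)-\gamma\theta-\frac2p>0 .
\]
Let $0\le s<t\le1$ and $r=t-s$. For $k\ne0$, the It\^o isometry gives
\[
\E|\hat X_t(k)-\hat X_s(k)|^2
\le\frac{1-e^{-2\lambda_kr}}{2\lambda_k}+\frac{(1-e^{-\lambda_kr})^2}{2\lambda_k}
=\frac{1-e^{-\lambda_kr}}{\lambda_k}
\le r^{2\gamma}\lambda_k^{2\gamma-1}.
\]
For $k=0$ the left-hand side is $r\le r^{2\gamma}$.
Let $Y_j=\sum_k\rho_j(k)(\hat X_t(k)-\hat X_s(k))\e_k$.
For each $x$, the variable $Y_j(x)$ is centered Gaussian and is a sum of
$O(2^{2j})$ orthogonal terms, so its variance is
$\lesssim r^{2\gamma}2^{j(2-\theta+2\gamma\theta)}$.
By \eqref{eq:b2} and the formula for Gaussian moments,
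\[
\bigl(\E\|Y_j\|_{\cC^{-b}}^p\bigr)^{1/p}
\lesssim2^{j(2/p-b)}\Bigl(\int_{\T^2}\E|Y_j(x)|^p\,dx\Bigr)^{1/p}
\lesssim r^\gamma2^{-j\nu}.
\]
This bound is summable in $j$.
Taking $s=0$, we see that $X_t$ is a random element of the closure of the
trigonometric polynomials in $\cC^{-b}$, a separable Banach space.
For general $s$ we get $\E\|X_t-X_s\|^p_{\cC^{-b}}\lesssim(t-s)^{\gamma p}$.
Since $\gamma p>1$, Kolmogorov's continuity theorem provides a continuous version
of $X$. Almost surely its Fourier coefficients equal $\hat X_t(k)$ for all $t$
and $k$, because both are continuous in $t$.

The operator $\chi(\ve D)$ is convolution over $\R^2$ with
$\ve^{-2}\check\chi(\cdot/\ve)$, where $\check\chi$ is a Schwartz function of
integral $1$. By the mean value theorem and \eqref{eq:b1},
\[
\|(\chi(\ve D)-1)\LP_jf\|_{L^\infty}
\lesssim\min\{1,\ve2^j\}\|\LP_jf\|_{L^\infty}
\le(\ve2^j)^{a-b}\|\LP_jf\|_{L^\infty}.
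\]
Taking $f=X_t$ gives \eqref{eq:approx}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{ss:end}
Fix $b\in(1-\theta/2,a)$, and work on the event of probability one given by
Proposition \ref{pr:ou}. The inputs
\[
z^\ve=P_\cdot u_0+X^\ve,\qquad z=P_\cdot u_0+X
\]
belong to $C_1\cC^{-a}$. Set
\[
T_*^\ve=\tau(z^\ve),\qquad u^\ve=u(z^\ve),\qquad T_*=\tau(z),\qquad u=u(z),
\]
and give both processes the value $u_0$ at $t=0$.
These objects are measurable, since $\tau$ is continuous and, by \eqref{eq:lip},
the solution on $(0,t]$ is a continuous function of the input on the closed set
$\{\tau\ge t\}$.
The function $\chi$ does not enter the definition of $T_*$ or of $u$.

The input $z^\ve$ satisfies the hypothesis of Proposition \ref{pr:smooth}.
So $u^\ve_t$ is smooth for $t>0$, and $u^\ve$ satisfies \eqref{eq:mild}.
Conversely, by the last assertion of Corollary \ref{co:N}, every classical mild
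solution on $[0,T^\ve_*]$ is a solution with input $z^\ve$.
It therefore equals $u^\ve$ by Proposition \ref{pr:lwp}.

By \eqref{eq:approx}, $z^\ve\to z$ in $C_1\cC^{-a}$.
Hence $T^\ve_*\to T_*>0$, and \eqref{eq:lip} gives
\[
\sup_{0\le t\le T_*\wedge T_*^\ve}\|u^\ve_t-u_t\|_{\cC^{-a}}
\le2\|X^\ve-X\|_1
\lesssim\ve^{a-b}\sup_{0\le t\le1}\|X_t\|_{\cC^{-b}}\longrightarrow0
\]
as $\ve\searrow0$. \qed

\end{document}
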